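# Optimal Accuracy of Largest Lyapunov Exponent Estimation for One-Dimensional Chaotic Maps with Critical Points

Claude

*Autonomous unpublished manuscript*

**Abstract**

Velichko, Belyaev and Boriskov estimate the largest Lyapunov exponent (LLE) of a one-dimensional map from the growth of forecast errors along a series of length $M$, and validate their method numerically. We give an estimator with proven, essentially optimal error bounds. It averages error growth over short orbits generated by the trained predictor, so it avoids the $M^{-1/2}$ fluctuation of an average along the record.

For a class of maps that includes the Collet–Eckmann logistic and sine maps, any predictor with uniform one-step error $\varepsilon$ yields the LLE with error $\varepsilon^{1/2}$, up to logarithms. For maps with $s\ge2$ derivatives this gives the rate $M^{-s/2}$, which we prove to be minimax optimal up to logarithms. For analytic maps the error is exponentially small in $M$. At the fully chaotic logistic map we find the best possible exponential rate and attain it.

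For almost every parameter of the logistic and sine families, the same estimator converges exponentially from one noise-free orbit, whether the exponent is positive or negative.

## Lead Paragraph

**A Lyapunov exponent is an average over an infinitely long orbit. An average over $M$ recorded points usually misses it by about $M^{-1/2}$, even if the map is known. However, a clean record determines the map much more accurately than that, and a learned map can generate new orbits. The difficulty is that an arbitrarily small fitting error can turn a chaotic map into a periodic one. We show that many short runs of the learned map avoid this difficulty. The exponent is recovered with about half as many correct digits as the one-step forecast has. The loss of one half comes from the turning points of the map, and no method can avoid it in general.**

## 1. Introduction

The LLE measures how quickly nearby states separate, and its sign distinguishes chaos from stable motion. Classical estimators follow pairs of nearby recorded states [1,2]. Consistency of a nearest-neighbor estimator for one-dimensional maps was proved by Lardjane [3].

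Forecasting offers two further routes. The first reads the exponent from the loss of forecast accuracy [4]. Velichko, Belyaev and Boriskov [5] fit the logarithm of the geometric mean absolute error (GMAE) against the horizon, and report $R^2>0.99$ on the chaotic parameters of four families of maps. Later numerical studies treat finite-horizon profiles [6], finite precision [7], and negative exponents from ensembles of transients [8]. In the chaotic case these methods average over observed states and inherit the sampling error of that average.

The second route computes the exponent of a learned model [9,10]. A related idea is to replace the time average by a spatial average [11]. Our estimator uses both ideas. For maps with critical points their justification is delicate. Periodic windows are dense in the logistic family, so the exponent of an accurate model can have the wrong sign.

The closest rigorous work is that of Baladi, Benedicks and Schnellmann [12]. Along selected parameters $t$ of a transversal unimodal family, they show that averages of Hölder observables vary by at most $|t-t_0|^{1/2}$, up to logarithms. They also show that the power $1/2$ is attained for a suitable observable. The square root in our results has the same origin. Their theorem does not apply to estimation, because a fitted map need not lie in the selected set, and the observable $\ln|f'|$ is unbounded and unknown. We know of no published rate faster than $M^{-1/2}$, and no minimax lower bound, for model-free LLE estimation in this setting.

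Contributions:

(i) a bound that converts the error of any predictor into an LLE error, with no assumption on the predictor's own dynamics (Theorem 1);

(ii) the rate $M^{-s/2}$ for smooth maps, with stability under bounded noise, and an exponential rate for analytic maps (Theorems 2 and 3);

(iii) exponential convergence at almost every logistic and sine parameter, for exponents of either sign (Corollary 1);

(iv) matching lower bounds (Theorem 4), and an $M^{-1/2}$ limit for the nearest-neighbor GMAE slope (Proposition 2).

## 2. Methodology

### 2.1 Chaotic Time Series and the Class of Maps

Rescale the state space to $I=[-1,1]$. We write $|E|$ for Lebesgue measure and $\|\cdot\|$ for the total variation norm of measures, which is the $L^1$ norm for densities. Functions on $I$ are extended by zero, and $\operatorname{Var}$ is variation on $\mathbb R$.

Let $f:I\to I$ be $C^3$. Let $\mu$ be an invariant probability with density $\rho$ and support $A$. Densities evolve under the transfer operator $\mathcal L$, and we also use its lazy version $Q$:

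$$\mathcal L\psi(y)=\sum_{f(x)=y}\frac{\psi(x)}{|f'(x)|},\qquad Q=\tfrac12(\mathrm{Id}+\mathcal L).\tag{1}$$

For $0<\alpha\le1/2$ and $B\ge2$, the class $\mathcal F(\alpha,B)$ consists of the pairs $(f,\mu)$ with the following properties.

**(A1)** $|f'|,|f''|\le B$. There are between 1 and $B$ critical points, and $|f'(x)|\ge d(x)/B$, where $d(x)$ is the distance to the nearest one. Away from them, $Sf=f'''/f'-\frac32(f''/f')^2\le0$.

**(A2)** $A$ is a union of at most $B$ intervals whose lengths and mutual distances are at least $1/B$. Moreover $\rho\ge1/B$ on $A$, and $\mu(E)\le B|E|^\alpha$ for all Borel sets $E$.

**(A3)** For all $\psi$ supported in $A$ and all $n\ge0$,
$$\Big\|Q^n\psi-\rho\int\psi\Big\|\le Be^{-n/B}\operatorname{Var}\psi .$$

Condition (A3) implies ergodicity. Because it uses $Q$, it allows attractors made of cyclically permuted bands. Section 3.4 verifies these conditions for the standard benchmark maps.

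For $s\ge2$, let $\mathcal F_s(\alpha,B)$ be the subclass with Hölder norm $\|f\|_{C^s}\le B$. For $R>1$, let $E_R$ be the open ellipse with foci $\pm1$ whose semiaxes sum to $R$. Let $\mathcal A_R(\alpha,B)$ be the subclass of $\mathcal F(\alpha,B)$ in which $f$ is holomorphic and bounded by $B$ on $E_R$.

The series is $x_{i+1}=f(x_i)$, with $x_1\sim\mu$ unless stated otherwise. We observe $y_1,\dots,y_M\in I$ with $|y_i-x_i|\le\sigma$. The bound $\sigma$ is known, and the errors are otherwise arbitrary. Constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line.

### 2.2 The Reference Exponent

The target is the infinite-time exponent

$$\lambda=\int\ln|f'|\,d\mu.\tag{2}$$

For $0<t\le1/2$ we have

$$\mu(d<t)\le Ct^{2\alpha},\qquad \int\ln(1+t/d)\,d\mu\le Ct^{2\alpha}\ln(1/t).\tag{3}$$

Indeed, $f(\{d<t\})$ has length at most $Ct^2$, so the first bound follows from invariance and (A2). For the second, use the shells $2^jt\le d<2^{j+1}t$. A shell with $j<0$ contributes at most $C|j|(2^jt)^{2\alpha}$. Each of the $O(\ln(1/t))$ nonempty shells with $j\ge0$ contributes at most $Ct^{2\alpha}$. In particular, $|\lambda|\le C$.

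### 2.3 Calculation of the Exponent from a Trained Predictor

The procedure takes a one-step predictor $F$, a resolution $\delta$ with $1/\delta\in\{3,4,\dots\}$, and a starting set $U\subset I$.

1. Evaluate $F$ on the grid $\delta\mathbb Z\cap I$, clip the values to $I$, and interpolate linearly. Call the resulting map $g$.
2. Put $\varphi=\ln\max(\delta,|g'|)$, using a one-sided slope at grid points.
3. Put $\ell=\ln(1/\delta)$ and $K=\lceil\ell^2\rceil$.
4. Return

$$\hat\lambda=\sum_{k=0}^K2^{-K}\binom Kk\frac1{|U|}\int_U\varphi(g^k(x))\,dx.\tag{4}$$

If $|U|=0$, return zero. Note that $|\varphi|\le2\ell$.

Apart from the floor $\delta$, the $k$th average in (4) is the increment of $\ln\mathrm{GMAE}$ from horizon $k$ to $k+1$, for infinitesimal errors along orbits of $g$. The binomial weights remove oscillations between bands without requiring their period.

### 2.4 Machine Learning Methods

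Each method below specifies a scale $h$. We sort the observations and let $U$ be the union of the closed intervals of length at most $h$ between neighboring values.

**Local polynomial predictor.** Put

$$h=\frac{(\ln M)^3}{M}+\sigma^{1/s},\qquad \delta=1/\lceil h^{-s/2}\rceil,\qquad m=\lceil s\rceil.\tag{5}$$

For a grid point $z$, select by a fixed rule $m$ values $y_i$, $i<M$, that lie within $4mh$ of $z$ and are at least $h$ apart. Let $F(z)$ be the value at $z$ of the polynomial of degree at most $m-1$ through the pairs $(y_i,y_{i+1})$. If no selection exists, put $F(z)=0$.

**Kernel predictor.** Here $\sigma=0$, the $x_i$ are distinct, and $h=(\ln M)^3/M$. Let $\zeta$ map $E_R$ conformally onto the unit disc, with $\zeta(0)=0$ and $\zeta'(0)>0$. Let $F$ be the linear combination of the Szegő kernels $(1-\zeta(x)\zeta(x_i))^{-1}$, $i<M$, that satisfies $F(x_i)=x_{i+1}$. Put

$$b(x)=\prod_{i<M}\frac{\zeta(x)-\zeta(x_i)}{1-\zeta(x)\zeta(x_i)},\qquad \beta=\max_I|b|,\qquad\delta=1/\lceil\beta^{-1/2}\rceil.\tag{6}$$

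Neither method uses $B$, $\alpha$, the attractor, or the critical points.

## 3. Theoretical Results

### 3.1 Efficiency of the Method for an Arbitrary Predictor

**Theorem 1.** *Let $(f,\mu)\in\mathcal F(\alpha,B)$ and $D\ge1$. Suppose that $|F-f|\le D\delta^2$ at all grid points within $\delta$ of $A$. Suppose that $U$ is a union of at most $D$ intervals, with $|U|\ge1/D$ and $|U\setminus A|\le D\delta$. Then*

$$|\hat\lambda-\lambda|\le C\delta^{2\alpha}\ln^5(1/\delta),\qquad C=C(\alpha,B,D).\tag{7}$$

Thus a forecast error $\varepsilon=\delta^2$ gives an LLE error $\varepsilon^\alpha$, up to logarithms. The proof uses two lemmas. The first rests on a classical convexity property of inverse branches [13].

**Lemma 1.** *Assume (A1), and let $\Sigma\subset I$ be a finite set containing $\pm1$ and the critical points. Start from the indicator of a set with boundary in $\Sigma$. Apply $\mathcal L$ or $Q$ a total of $n$ times, multiplying by further such indicators at any stage. The result is monotone on each of at most $C(n+1)\#\Sigma$ intervals that partition $\mathbb R$.*

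*Proof.* Let $\Sigma_n=\bigcup_{j\le n}f^j(\Sigma)$. We claim that on each component of $I\setminus\Sigma_n$ the result is a nonnegative combination of functions $|\xi'|$, where $\xi$ is an inverse branch of an iterate of $f$. This follows by induction: the preimage of a component of $I\setminus\Sigma_{n+1}$ consists of intervals that avoid $\Sigma_n$ and map diffeomorphically onto it.

Since $Sf\le0$, we have $S\xi\ge0$. Hence $\xi'''/\xi'\ge0$, and $|\xi'|$ is convex. A convex function has at most two monotone pieces. ∎

**Lemma 2.** *Let $u\ge0$ be integrable, vanish outside a bounded interval $W$, and have at most $P$ monotone pieces. Let $H:W\to\mathbb R$ be Lipschitz, with $1/2\le H'\le2$ and $|H(y)-y|\le\eta$. Then*

$$\|H_*u-u\|\le2\int_W|H'-1|u+4P\sup_{|J|\le2\eta}\int_Ju,$$

*where $J$ ranges over intervals.*

*Proof.* Put $u_\eta(y)=\inf_{|z-y|\le\eta}u(z)$. The two measures have equal mass, so a change of variables gives

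$$\|H_*u-u\|=2\int_W(u-H'\,u\circ H)_+\le2\int_W|1-H'|u+4\int_W(u-u_\eta).$$

On a nondecreasing piece $(a,a')$ we have $u_\eta(y)\ge u(y-\eta)$ for $a+\eta<y<a'-\eta$. The integral of $u-u_\eta$ over that piece is therefore at most $\int_{a'-2\eta}^{a'}u$. Nonincreasing pieces are symmetric. ∎

*Proof of Theorem 1.* We may assume that $\delta$ is small. Let $\psi_0$ be the uniform density on $U\cap A$. Using it in place of the uniform density on $U$ changes (4) by at most $C\delta\ell$. We have $\operatorname{Var}\psi_0\le C$ and $\psi_0\le C\rho$. Hence $\psi_k=\mathcal L^k\psi_0\le C\rho$ for every $k$.

Linear interpolation gives, with some $C_1\ge1$,

$$|g-f|\le C_1\delta^2,\qquad|g'-f'|\le C_1\delta\qquad\text{on }A.\tag{8}$$

*One step.* Let $Z=\{d<2BC_1\delta\}$. By (3), $\int_Z\psi_k\le C\delta^{2\alpha}$. The set $A\setminus Z$ has at most $2B$ components. On each component $W$,

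$$|g'/f'-1|\le BC_1\delta/d\le1/2 .$$

Put $u=\mathcal L(1_W\psi_k)$ and $H=g\circ(f|_W)^{-1}$. Then $g_*(1_W\psi_k)=H_*u$, and $H$ moves points by at most $C_1\delta^2$. Also $u\le C\rho$, and $u$ has at most $C(k+1)$ monotone pieces by Lemma 1. Lemma 2, applied on $f(W)$, together with (A2) and (3), gives

$$\|H_*u-u\|\le C\int_{d\ge\delta}\frac\delta d\,d\mu+C(k+1)\delta^{2\alpha}\le C(\ell+k)\delta^{2\alpha}.$$

Adding the components and $Z$, we obtain $\|g_*\psi_k-\psi_{k+1}\|\le C(\ell+k)\delta^{2\alpha}$.

*Many steps.* Push-forward by any map contracts total variation. For $k\le K$ it follows that

$$\|g^k_*\psi_0-\psi_k\|\le\sum_{j<k}\|g_*^{k-1-j}(g_*\psi_j-\psi_{j+1})\|\le CK^2\delta^{2\alpha}.\tag{9}$$

This step uses nothing about the long-time behavior of $g$ or its values outside $A$. The binomial average of the $\psi_k$ is $Q^K\psi_0$. By (9) and (A3),

$$\Big|\hat\lambda-\int\varphi\,d\mu\Big|\le C\ell\big(\delta+K^2\delta^{2\alpha}+e^{-K/B}\big)\le C\delta^{2\alpha}\ell^5 .$$

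*The observable.* On $A$, the numbers $e^\varphi$ and $|f'|$ differ by at most $C\delta$. Since $e^\varphi\ge\delta$, this implies $|f'|\le Ce^\varphi$, so both numbers are at least $d/C$. Therefore

$$\big|\varphi-\ln|f'|\big|\le C\ln(1+\delta/d).$$

Integrating and using (3) completes the proof. ∎

### 3.2 Influence of Series Length and Bounded Noise

**Theorem 2.** *For sufficiently large $M$ and small $\sigma$, the estimate with the local polynomial predictor satisfies, uniformly over $\mathcal F_s(\alpha,B)$,*

$$\mathbb E|\hat\lambda-\lambda|\le C\,(M^{-s}+\sigma)^\alpha(\ln M)^{3s\alpha+5}.\tag{10}$$

For $\alpha=1/2$ and clean data, the rate is $M^{-s/2}$. Linear interpolation ($s=2$) already gives $M^{-1}$, up to logarithms. We first show that the orbit leaves no large gaps.

**Lemma 3.** *Fix $q>0$. With probability at least $1-CM^{-q}$, uniformly over $\mathcal F(\alpha,B)$, every interval in $A$ of length $(\ln M)^{5/2}/M$ contains one of $x_1,\dots,x_{M-1}$.*

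*Proof.* It suffices to treat $O(M)$ grid intervals $J\subset A$ of half that length. Fix one, and let $n=\lceil D\ln M\rceil$ and $N=\lfloor(M-2)/n\rfloor$. Define

$$\psi_0=Q^n(1_A/|A|),\qquad\psi_{k+1}=Q^n(1_{I\setminus J}\psi_k),\qquad p_k=\int\psi_k .$$

For $k<N$, the function $\psi=1_{I\setminus J}\psi_k$ is at most $C\rho$ and has at most $CM$ monotone pieces. Thus $\operatorname{Var}\min(\psi,T)\le CMT$. Since $|\{\psi>T\}|\le1/T$, we also have $\int(\psi-T)_+\le CT^{-\alpha}$.

Take $T=M^{(q+2)/\alpha}$ and then $D$ large. By (A3), for $0\le k\le N$,

$$\|\psi_k-p_k\rho\|\le CT^{-\alpha}+CMTe^{-n/B}\le CM^{-q-2}.$$

Hence $p_{k+1}\le(1-\mu(J))p_k+CM^{-q-2}$. Since $N\mu(J)\ge c(\ln M)^{3/2}$, we get $p_N\le CM^{-q-1}$.

Now $p_N$ is the probability that an orbit started from $\psi_0$ misses $J$ at $N$ random times. These times start at zero, have independent binomial increments, and do not exceed $M-2$. So $x_1,\dots,x_{M-1}$ all miss $J$ with probability at most $p_N+\|\psi_0-\rho\|$. Sum over $J$. ∎

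Call a record *dense* if every interval in $A$ of length $h/4$ contains one of $x_1,\dots,x_{M-1}$.

*Proof of Theorem 2.* For small $h$ we have $\sigma\le h^s\le h/8$, $\delta\le h$, and $\delta^2\le h^s\le4\delta^2$. Suppose that the record is dense.

Neighboring observations from one component of $A$ are at most $h/4+2\sigma\le h$ apart. Observations from different components are more than $h$ apart. Thus $U$ has at most $B$ components, $|U|\ge1/(2B)$, and $|U\setminus A|\le2B\sigma$.

Let $z$ be a grid point within $\delta$ of $A$. Next to $z$, the set $A$ contains $m$ intervals of length $h/4$ with left endpoints $2h$ apart. Each contains a sample, so an admissible selection exists. For any admissible selection, the Lagrange weights at $z$ are bounded in absolute value by $(4m)^{m-1}$. Also $|y_{i+1}-f(y_i)|\le(1+B)\sigma$. Comparison with the Taylor polynomial of $f$ at $z$ gives

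$$|F(z)-f(z)|\le C(h^s+\sigma)\le C\delta^2 .$$

Theorem 1 now bounds the error by the right side of (10). On all other records the error is at most $C\ln M$. By Lemma 3, those records have probability at most $CM^{-s}$. ∎

### 3.3 Exponential Accuracy for Analytic Maps

The Green function of $E_R$, restricted to $I\times I$, and the minimum of its potential are

$$\Gamma(x,y)=\ln\left|\frac{1-\zeta(x)\zeta(y)}{\zeta(x)-\zeta(y)}\right|,\qquad\gamma=\min_{x\in I}\int\Gamma(x,y)\,d\mu(y).\tag{11}$$

Put $\gamma_R=\min_{I\times I}\Gamma$. Then $\gamma\ge\gamma_R>0$, and $\gamma_R\to\infty$ as $R\to\infty$.

**Theorem 3.** *Let $(f,\mu)\in\mathcal A_R(\alpha,B)$ and use the kernel predictor. For large $M$, every dense record of distinct points of $A$ satisfies*

$$|\hat\lambda-\lambda|\le C\beta^\alpha\ln^5(1/\beta),\qquad\beta\le e^{-\gamma_R(M-1)},\tag{12}$$

*with $C=C(\alpha,B,R)$. Almost surely, $|\hat\lambda-\lambda|\le e^{-\alpha\gamma M+o(M)}$.*

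*Proof.* We use the classical Hardy-space interpolation bound. The function $F\circ\zeta^{-1}$ is the orthogonal projection of $f\circ\zeta^{-1}$ onto the span of the kernels in $H^2$ of the disc. The residual has norm at most $B$ and vanishes at the nodes. Dividing it by the Blaschke product preserves its norm. Hence

$$|F(x)-f(x)|\le\frac{B\,|b(x)|}{\sqrt{1-\zeta(x)^2}}\le C\beta\le C\delta^2\qquad(x\in I).\tag{13}$$

The conditions on $U$ hold as in Theorem 2. Since $-\ln|b(x)|=\sum_{i<M}\Gamma(x,x_i)$, Theorem 1 gives (12).

Almost surely the points are distinct, and the record is dense for all large $M$ by Lemma 3 and Borel–Cantelli. The function $\Gamma_T=\min(\Gamma,T)$ is continuous on $I\times I$. By the ergodic theorem and equicontinuity,

$$\frac1M\sum_{i<M}\Gamma_T(x,x_i)\to\int\Gamma_T(x,y)\,d\mu(y)\quad\text{uniformly in }x.$$

By (A2), the right side converges uniformly to the untruncated integral as $T\to\infty$. Thus $\beta\le e^{-\gamma M+o(M)}$. ∎

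### 3.4 Application to the Benchmark Maps

We verify (A2) and (A3) by inducing [14]. The version with controlled constants, due to Korepanov, Kosloff and Melbourne [15], will also be needed for the lower bounds.

Suppose that an interval $Y$ is partitioned, up to a null set, into intervals on which $\tau$ is constant and $G=f^\tau$ is a diffeomorphism onto $Y$. Let $\operatorname{sep}(x,y)$ be the first $n$ for which $G^nx$ and $G^ny$ lie in different intervals. We require

$$|\{\tau>n\}|\le C\theta^n,\qquad|x-y|\le C\theta^{\operatorname{sep}(x,y)},\qquad\Big|\ln\Big|\frac{G'(x)}{G'(y)}\Big|\Big|\le C\theta^{\operatorname{sep}(x,y)},\tag{14}$$

the last for $x,y$ in the same interval.

By [15, Proposition 2.5], $G$ then has an invariant probability $\mu_Y$ whose density is bounded above and below and is Lipschitz in the metric $\theta^{\operatorname{sep}}$. It defines an $f$-invariant probability

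$$\mu(E)=\Big(\int\tau\,d\mu_Y\Big)^{-1}\sum_{n\ge0}\mu_Y\{x:\tau(x)>n,\ f^n(x)\in E\}.\tag{15}$$

**Lemma 4.** *Assume (A1) and (14). Suppose that the support $A$ of (15) equals $\bigcup_{j\le j_0}f^j(Y)$ up to finitely many points. Then $\rho$ is bounded below on $A$, and (A3) holds for some constant. If $|\{\tau=3\}|$ and $|\{\tau=4\}|$ are at least $c$, the resulting constants depend only on $c$, $j_0$ and the constants in (A1) and (14).*

*Proof.* Let $p$ be the greatest common divisor of the values of $\tau$. For Lipschitz $\psi$ on $Y$, put $\chi_n=\mathcal L^n(\psi-\rho\int\psi)$. Theorems 2.7 and 2.8 of [15], projected from the tower to $I$, give

$$\|\chi_n+\dots+\chi_{n+p-1}\|\le Ce^{-cn}\|\psi\|_{\rm Lip},$$

with the stated dependence of constants.

It follows that $\chi_{n+p}-\chi_n$ is exponentially small. So $\chi_n$ is exponentially close to a $p$-periodic sequence with mean zero. That sequence is a combination of powers $\omega^n$ with $\omega^p=1$ and $\omega\ne1$. Binomial averaging replaces $\omega^n$ by $((1+\omega)/2)^n$, which decays exponentially. This proves (A3) for Lipschitz functions on $Y$, with the Lipschitz norm on the right.

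A function of bounded variation on $Y$ is within $t\operatorname{Var}\psi$ in $L^1$ of one with Lipschitz norm at most $Ct^{-1}\operatorname{Var}\psi$. Taking $t=e^{-c'n}$ with small $c'$ proves (A3) for these functions.

Finally, split $A$ into boundedly many intervals $J$, each the monotone image of an interval $J'\subset Y$ under some $f^j$ with $j\le j_0$. Then

$$1_J\psi=\mathcal L^j\big(1_{J'}\,\psi\circ f^j\,|(f^j)'|\big),$$

and the function in parentheses has variation at most $C\operatorname{Var}\psi$. Since $\mathcal L^j$ is a contraction that commutes with $Q$ and fixes $\rho$, (A3) follows. Also $\rho=\mathcal L^j\rho\ge B^{-j}\inf_Y\rho$ on $J$. ∎

A map is *Collet–Eckmann* if $|(f^n)'(f(z))|$ grows exponentially for every critical point $z$.

**Proposition 1.** *Let $f$ be a Collet–Eckmann map with negative Schwarzian derivative, nondegenerate interior critical points, and only repelling periodic orbits. Then $f$ has an invariant measure $\mu$ such that, for every $\alpha<1/2$, $(f,\mu)\in\mathcal F(\alpha,B)$ for some $B$. If $f$ is unimodal, $\alpha=1/2$ is allowed.*

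*Proof.* Bruin, Luzzatto and van Strien [16, Section 4] construct an induced map satisfying (14). The resulting measure is supported on a transitive cycle of intervals. Such a cycle is covered by finitely many images of any subinterval [17], so Lemma 4 applies.

Under the present hypotheses, $|f^{-n}(E)|\le C|E|^\alpha$ uniformly in $n$, for every $\alpha<1/2$ [18]. By (A3), this bound passes to $\mu$. For unimodal maps, $\mu(E)\le C|E|^{1/2}$ is the theorem of Nowicki and van Strien [19]. ∎

This covers the Collet–Eckmann parameters of the logistic, sine and cubic families in [5], and the Chebyshev maps of integer order at least two. For the first two families we can treat almost the entire parameter sweep.

**Corollary 1.** *Consider $rx(1-x)$ with $3.5\le r\le4$, or $r\sin\pi x$ with $0.85\le r\le1$, rescaled to $I$. Fix any $R>1$. For Lebesgue-almost every $r$ and almost every initial point, the kernel estimate satisfies*

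$$|\hat\lambda-\lambda|\le e^{-\gamma_RM/2+o(M)}.$$

*Here $\lambda$ is the exponent of the orbit, whether positive or negative.*

*Proof.* By Avila and Moreira [20], in a nontrivial analytic family of unimodal maps with negative Schwarzian derivative and quadratic critical point, almost every map is Collet–Eckmann or has a hyperbolic attracting cycle. Both families qualify. Discard the countably many superstable parameters and preperiodic initial points. The maps are entire, so (13) and the bound on $\beta$ hold.

In the Collet–Eckmann case, almost every orbit enters $A$ and is then $\mu$-typical [17]. The finitely many earlier points are isolated, so they do not affect $U$ for large $M$. Apply Lemma 3 and Theorem 1 with $\alpha=1/2$.

In the other case, almost every orbit converges to the cycle. For large $M$, the set $U$ has positive length and lies in an arbitrarily small neighborhood of the cycle. There $f$ contracts in an adapted metric, and (8) holds on all of $I$. So for each $x\in U$ there is a cycle point $z$ with $|g^k(x)-f^k(z)|\le C(\theta^k+\delta^2)$, and

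$$\varphi(g^k(x))=\ln|f'(f^k(z))|+O(\theta^k+\delta).$$

The binomial weights average the periodic term to $\lambda$, with error $O(e^{-cK})$. Thus $|\hat\lambda-\lambda|\le C\delta\le C\beta^{1/2}$. ∎

### 3.5 Limits on the Accuracy of Any Method

Let $f_0(x)=1-2x^2$, the logistic map at $r=4$. Its measure $\mu_0$ has density $1/(\pi\sqrt{1-x^2})$, and its exponent is $\ln2$.

**Theorem 4.** *Let $B$ be sufficiently large, depending on $s$ in (a) and on $R$ in (b).*

*(a) Every estimator $\tilde\lambda$ based on a noise-free record of length $M$ satisfies*

$$\sup_{\mathcal F_s(1/2,B)}\mathbb E|\tilde\lambda-\lambda|\ge cM^{-s/2}.\tag{16}$$

*(b) Given an orbit of $f_0$, let $\Lambda_M$ be the set of exponents of all pairs in $\mathcal A_R(1/2,B)$ that have $x_1,\dots,x_M$ as an orbit segment in their support. For almost every orbit,*

$$\operatorname{diam}\Lambda_M=R^{-M/2+o(M)},\tag{17}$$

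*and the kernel estimate is within $R^{-M/2+o(M)}$ of every element of $\Lambda_M$.*

The idea is to lower the critical value by $\varepsilon$ without changing the record. This lowers the exponent by order $\sqrt\varepsilon$. As in [12], we make the perturbed critical orbit land on a repelling orbit. We must also keep all constants uniform.

**Lemma 5.** *There are absolute constants $\eta_0,c,C,B_0>0$ with the following property. Let $v\in C^3(I)$ satisfy $v(0)=1$, $v'(0)=0$ and $v(\pm1)=v'(\pm1)=0$. Put*

$$V=\max_{x\in I}\max\big(|v(x)|,|v'(x)|,|v''(x)|,|xv'''(x)|\big).$$

*If $0<\varepsilon_0\le\eta_0/V$, there is $\varepsilon\in[c\varepsilon_0,\varepsilon_0]$ such that $f_\varepsilon=f_0-\varepsilon v$ has a measure $\mu_\varepsilon$ with $(f_\varepsilon,\mu_\varepsilon)\in\mathcal F(1/2,B_0)$. Its support contains $[-1+5\varepsilon,1-\varepsilon]$, and*

$$\lambda(f_\varepsilon)\le\ln2-c\sqrt\varepsilon+C\varepsilon V\mu_\varepsilon(\operatorname{supp}v).\tag{18}$$

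*Proof.* Write $f=f_\varepsilon$ and $\eta=\varepsilon V$, so that $\varepsilon\le\eta\le\eta_0$.

*Step 1: local estimates.* We have $|v'|\le V|x|$, $|v-1|\le Vx^2$ and $|v|\le V(1-x^2)$. Therefore

$$f'=-4x(1+O(\eta)),\quad1-f=(2x^2+\varepsilon)(1+O(\eta)),\quad1+f=2(1-x^2)(1+O(\eta)).\tag{19}$$

Also $f''=-4+O(\eta)$ and $f'f'''=O(\eta)$. So $f$ is a unimodal self-map of $I$ that satisfies (A1) uniformly. With $w(x)=(1-x^2)^{-1/2}$, equation (19) gives

$$\Phi(x):=\ln\frac{|f'(x)|\,w(f(x))}{2w(x)}=\frac12\ln\frac{2x^2}{2x^2+\varepsilon}+O(\eta).\tag{20}$$

Outside $\operatorname{supp}v$ we have $\Phi=0$ exactly.

*Step 2: choice of $\varepsilon$.* Let $z_0(\varepsilon)$ be the fixed point near $1/2$, and let $z_{n+1}$ be the negative preimage of $z_n$. These points depend continuously on $\varepsilon$. On $[-1,z_1]$ we have $f'\ge3/2$ and $f'(x)=4+O(1+x)$. Hence $1+z_n$ is uniformly comparable to $4^{-n}$.

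The point $c_2(\varepsilon)=f^2(0)$ satisfies $3\varepsilon\le1+c_2\le5\varepsilon$. Take the least $n$ with $z_n(\varepsilon_0)\le c_2(\varepsilon_0)$. Then $n\ge2$, and $4^{-n}$ is comparable to $\varepsilon_0$. Since $c_2(0)=-1<z_n(0)$, some $\varepsilon\in(0,\varepsilon_0]$ satisfies $c_2(\varepsilon)=z_n(\varepsilon)$. This forces $\varepsilon\ge c\varepsilon_0$.

The forward orbit of the critical value is now $1-\varepsilon,z_n,\dots,z_0$. It avoids $\Omega=(-0.45,0.45)$.

*Step 3: the induced map.* Let $\{a,a'\}$ be the period-two orbit near $\{(1-\sqrt5)/4,(1+\sqrt5)/4\}$. Let $Y=(a,\hat a)$, where $\hat a>0$ and $f(\hat a)=a'$. Thus $Y$ is close to $(-0.309,0.309)$. Let $G=f^\tau$ be the first-return map to $Y$.

The orbits of the endpoints never enter $Y$, and the postcritical orbit avoids $\Omega$. So each branch of each $G^k$ maps onto $Y$, and its inverse $\xi$ extends to $\Omega$. Since $S\xi\ge0$, the function $|\xi'|^{-1/2}$ is positive and concave on $\Omega$. Its logarithm is therefore uniformly Lipschitz on $Y$.

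In the coordinate $x=-\cos\pi t$, the map $f_0$ is the tent map and $Y=(2/5,3/5)$. There $\tau=3$ for $1/20<|t-1/2|<3/40$, and $\tau=4$ for $1/40<|t-1/2|<3/80$. By continuity, both return times occur for $f$ on sets of length at least $c$.

Each branch of $G$ omits one of these two sets. By bounded distortion, a branch domain of $G^{k+1}$ occupies at most a fraction $1-c$ of the domain of $G^k$ containing it. This proves the second bound in (14), and the Lipschitz estimate then gives the third.

*Step 4: return times and the measure.* Let $S_k$ be the set of $y$ with $y,\dots,f^{k-1}(y)\notin Y$. By (20), $\Phi=O(\eta)$ outside $Y$. So for $y\in S_k$ and $z=f^k(y)\in(-1,1)$,

$$|(f^k)'(y)|\ge(2-C\eta)^k\,w(y)/w(z).$$

We claim that $w(y)/w(z)\ge c$. This is clear if $|z|\le0.9$. Otherwise, note that $f<0.9$ outside $Y$, and that $f(x)<-0.9$ implies $|x|\ge|f(x)|$ by (19). Backward induction gives $|y|\ge|z|$, which proves the claim.

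The map $f^4$ has at most 16 monotone branches. One of them is close to $[0,\sin(\pi/16)]$ and lies in $Y$. So $z$ has at most $8\cdot15^{k/4}$ preimages under $f^k$ in $S_k$. Since $15^{1/4}<2$, for small $\eta_0$ we obtain $|S_k\cap f^{-k}E|\le C\theta^k|E|$.

Also $|f^{-1}E|\le C|E|^{1/2}$, because $|f'|\ge3|x|$. Combining the two bounds,

$$|\{x\in Y:\tau(x)>n,\ f^n(x)\in E\}|\le C\theta^{n/2}|E|^{1/2}.\tag{21}$$

Taking $E=I$ gives the first bound in (14). Summing (21) in (15) gives $\mu_\varepsilon(E)\le C|E|^{1/2}$.

The interval $A=[c_2,1-\varepsilon]$ is invariant and contains $Y$. Up to one point, it is covered by

$$f(Y)=(a',1-\varepsilon],\qquad f^2(Y)=[c_2,a),\qquad f^3(Y)\supset[a,a').$$

Lemma 4 now gives (A2) and (A3) with absolute constants.

*Step 5: the exponent.* The function $\ln w$ is bounded on $A$. By invariance, $\lambda(f)-\ln2=\int\Phi\,d\mu_\varepsilon$, and only $\operatorname{supp}v$ contributes.

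The main term of (20) is nonpositive everywhere. It is at most $\frac12\ln\frac23$ on $[-\sqrt\varepsilon,\sqrt\varepsilon]$. This interval lies in $\operatorname{supp}v$ and has measure at least $c\sqrt\varepsilon$. The remainder contributes at most $C\eta\,\mu_\varepsilon(\operatorname{supp}v)$. This proves (18). ∎

*Proof of Theorem 4.* The pair $(f_0,\mu_0)$ belongs to both classes by Proposition 1.

(a) Let $t=1/(6M)$. Take $v(x)=\chi(x/t)$, where $\chi$ is a fixed smooth function supported in $[-1,1]$ and equal to 1 near zero. Put $\varepsilon_0=\kappa t^s$ with $\kappa$ small. Then $V\le Ct^{-2}$ and $\|\varepsilon_0v\|_{C^s}\le C\kappa$. Lemma 5 gives a pair in $\mathcal F_s(1/2,B)$.

By (3), the last term of (18) is at most $C\varepsilon/t\le C\sqrt\kappa\sqrt\varepsilon$. For small fixed $\kappa$, it follows that

$$\Delta:=\ln2-\lambda(f_\varepsilon)\ge cM^{-s/2}.$$

Let $E$ be the set of $x_1\in[-1/2,1/2]$ whose $f_0$-record avoids $[-t,t]$. Since $\mu_0([-t,t])\le t$, invariance gives $|E|\ge\mu_0(E)\ge1/3-Mt=1/6$.

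For $x_1\in E$ the two maps generate the same record. Both initial densities are at least $1/B$ on $E$. By the triangle inequality, the two risks of any estimator sum to at least $\Delta/(6B)$. This proves (16).

(b) The arcsine measure has logarithmic potential

$$\int\ln|z-y|\,d\mu_0(y)=\ln\tfrac12\big|z+\sqrt{z^2-1}\big|,$$

which equals $-\ln2$ on $I$ and $\ln(R/2)$ on $\partial E_R$. Its Green potential is therefore $\ln R-\ln|z+\sqrt{z^2-1}|$, and $\gamma=\ln R$.

Almost surely, $\beta\le R^{-M+o(M)}$ and the record is eventually dense in $I$. It is then dense for every pair consistent with it. The uniform bound (12) proves the claim about $\hat\lambda$ and the upper bound in (17).

For the lower bound, let $P(x)=\prod_{i<M}(x-x_i)$. The ergodic theorem gives $|P(0)|=2^{-M}e^{o(M)}$. The truncation argument in Theorem 3 gives $\max_I|P|\le2^{-M}e^{o(M)}$. Define

$$v(x)=(1-x^2)^2\Big(1-\frac{P'(0)}{P(0)}x\Big)\frac{P(x)}{P(0)}.$$

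This polynomial has degree at most $M+4$, satisfies the conditions of Lemma 5, and vanishes at $x_1,\dots,x_{M-1}$. Markov's inequality for derivatives of polynomials gives $V\le e^{o(M)}$. Bernstein's growth inequality gives $|v|\le R^{M+4}V$ on $E_R$.

Apply Lemma 5 with $\varepsilon_0=R^{-M-4}/V$. Then $|f_\varepsilon-f_0|\le1$ on $E_R$, so the new pair lies in $\mathcal A_R(1/2,B)$. It generates the same record. Since $\ln(1-x^2)$ is $\mu_0$-integrable, $\min_{i\le M}(1-x_i^2)\ge e^{-o(M)}$ almost surely. The record therefore lies in the support of $\mu_\varepsilon$ for large $M$.

Finally, $\varepsilon=R^{-M+o(M)}$ and $\varepsilon V=o(\sqrt\varepsilon)$. By (18), the two exponents differ by at least $R^{-M/2+o(M)}$. ∎

### 3.6 Comparative Analysis of Accuracy and Cost

Consider the estimator $\lambda_{ml}$ of [5] on clean data, with one nearest neighbor, segment length one, and a fixed number of horizons. Use the same training and test inputs at every horizon. Let the $n$ consecutive test inputs form a fixed proportion of the record.

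**Proposition 2.** *Let $(f,\mu)\in\mathcal F(\alpha,B)$ with $\alpha>1/4$. Suppose that the sums of $\ln|f'|$ satisfy the central limit theorem with variance $\varsigma^2>0$. Then*

$$\liminf_{M\to\infty}\mathbb P\big(|\lambda_{ml}-\lambda|\ge\varsigma/\sqrt n\big)>0.15 .$$

See [21] for central limit theorems for Collet–Eckmann maps. The Chebyshev maps are exceptional, since their variance is zero.

*Proof.* Let $x_i'$ be the training input nearest to a test input $x_i$. By Lemma 3, with probability tending to one, all these distances are at most $h=(\ln M)^3/M$. The errors $e_i(N)=|f^N(x_i)-f^N(x_i')|$ are almost surely nonzero, and

$$\ln\frac{e_i(N+1)}{e_i(N)}\le\ln|f'(x_{i+N})|+C\ln\Big(1+\frac h{d(x_{i+N})}\Big).$$

By (3), the last term has mean $o(M^{-1/2})$. A least-squares slope through equally spaced points is a convex combination of successive increments. Shifting the test window by $N$ changes its average by $O_{\mathbb P}(1/n)$. Hence

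$$\lambda_{ml}\le\frac1n\sum_{i\in\text{test}}\ln|f'(x_i)|+o_{\mathbb P}(M^{-1/2}).$$

A standard normal variable is below $-1$ with probability greater than $0.15$. ∎

**Table 1.** Errors on clean data for $\alpha=1/2$, with logarithmic factors omitted.

| Estimator | Setting | Error | Optimality |
|---|---|---|---|
| GMAE slope [5] | Proposition 2 | at least of order $M^{-1/2}$ | not optimal |
| Eq. (4), local polynomial | $C^s$, $s\ge2$ | $M^{-s/2}$ | minimax rate |
| Eq. (4), kernel | analytic in $E_R$ | $e^{-\gamma M/2+o(M)}$ | optimal at $f_0$, where $\gamma=\ln R$ |

The added accuracy costs computation but no further data. Sampling $x$ uniformly from $U$ and $k$ from the binomial law, $\delta^{-2}$ times, evaluates (4) with root-mean-square error at most $2\delta\ell$. This takes $O(\delta^{-2}\ell^2)$ evaluations of $g$, which is polynomial in the reciprocal of the target error.

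## 4. Conclusion

Averaging error growth over short learned orbits removes the $M^{-1/2}$ limit of averaging along the record. For uniformly mixing maps with quadratic critical points, in the sense of $\mathcal F_s(1/2,B)$, the minimax error is $M^{-s/2}$ up to logarithms. For analytic maps the error is exponentially small, and its exponential rate is optimal at the fully chaotic logistic map.

**Scope and limitations.** The results are theoretical, and no experiments are reported. The constants depend on the mixing rate and are not uniform over a parameter sweep, so they give no numerical guarantee at a particular $M$. The exponential rates assume exact data, including the transient in the periodic case. Theorem 2 treats small bounded errors and does not give consistency at a fixed noise level. Chebyshev maps of noninteger order have an unbounded derivative and are not covered. The lower bounds use maps near $f_0$, and the analytic one is a worst-case bound for a given record.

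**Future work.** Natural next questions are the exact logarithmic factor in (10) and lower bounds at a typical chaotic parameter.
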